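\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\HM}{\mathcal F^{\mathrm{HM}}}
\newcommand{\bF}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uin}{\mathcal U^{\mathrm{in}}}
\newcommand{\Uout}{\mathcal U^{\mathrm{out}}}

\title{Non-trivially $t$-intersecting multi-part families\\ with parts of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split a ground set into parts of sizes $n_1,\dots,n_p$, and consider the sets with exactly $k_s$ elements in part $s$. Kwan, Sudakov and Vieira found the largest size of a non-trivially intersecting family of such sets when all parts are very large. We determine the largest non-trivially $t$-intersecting families for every $t$, assuming only that $n_s\ge Ctk_s$ for each $s$, where $C$ is an absolute constant. This condition is best possible apart from the value of $C$. For $t\ge2$, the best previous general result required every part to be larger than a polynomial in $t$ and $k_1+\dots+k_p$. We also prove that no $t$-intersecting family is larger than the largest $t$-star when $n_s\ge(t+1)k_s$, and here the factor $t+1$ is sharp.
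\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if $|F\cap G|\ge t$ for all members $F,G$, not necessarily distinct. It is \emph{trivially} $t$-intersecting if some $t$ elements lie in all its members. Erd\H os, Ko and Rado~\cite{EKR} showed that for large $n$, a $t$-intersecting family $\F\subseteq\binom{[n]}k$ satisfies
\[
|\F|\le\binom{n-t}{k-t}.
\]
By work of Frankl~\cite{Fra78a} and Wilson~\cite{Wil}, this holds as soon as $n\ge(t+1)(k-t+1)$. The bound is attained by a trivial family, which raises the question of how large a non-trivial one can be. This was answered by Hilton and Milner~\cite{HM} for $t=1$, by Frankl~\cite{Fra78b} for large $n$, and by Ahlswede and Khachatrian~\cite{AK96} in general.

\subsection{Multi-part $t$-intersecting families}

Let $X=X_1\sqcup\dots\sqcup X_p$, where $X_s$ is a copy of $[n_s]$. For $E\subseteq X$ write $E_s=E\cap X_s$, and abbreviate $E\cup\{z\}$ and $E\setminus\{z\}$ to $E+z$ and $E-z$. Given $k_1,\dots,k_p\ge1$, put
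\[
\cH=\{F\subseteq X:|F_s|=k_s\text{ for all }s\},\qquad K=k_1+\dots+k_p .
\]
A set is \emph{admissible} if it is contained in a member of $\cH$. For a family $\G$, let $\G[E]$ consist of the members of $\G$ that contain $E$. A \emph{$t$-star} is a family $\cH[T]$ with $|T|=t$.

Frankl~\cite{Fra96} proved that if $n_s\ge2k_s$ for all $s$, then some $1$-star is a largest intersecting subfamily of $\cH$. Kwan, Sudakov and Vieira~\cite{KSV} determined the maximum size of a non-trivially intersecting subfamily when every $n_s$ exceeds an unspecified function of $k_1,\dots,k_p$. They asked whether it is enough for each $n_s$ to be large compared with its own $k_s$, what the extremal families are, and what happens for $t$-intersecting families.

For $t=1$, Wang, Wu and Zhang~\cite{WWZ} have settled the first two questions in the range $n_s>2k_s$. Less is known for $t\ge2$. Hou and Hu~\cite{HH}, extending work of Frankl and Nie, solved the case where all $k_s=1$ and all $n_s$ are equal. For general parameters, Yao, Cao and Wang~\cite{YCW} found the largest non-trivially $t$-intersecting families when $K\ge t+2$ and
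\begin{equation}\label{eq:YCW}
\min_s n_s>K\Bigl(1+\max\bigl\{3t^2(K-t+1)^2,\ 2(t+1)(K-t+1)^3\bigr\}\Bigr).
\end{equation}
We replace \eqref{eq:YCW} by a condition that involves each part separately and has the right order of magnitude.

The candidate families are those of~\cite{YCW}, which extend the constructions of~\cite{KSV}. A pair $(T,Y)$ of disjoint sets with $|T|=t$ and $|Y|\ge2$ is \emph{feasible} if $T+y$ is admissible for every $y\in Y$, and $(T-x)\cup Y$ is admissible for some $x\in T$. Let $\HM(T,Y)$ consist of all $F\in\cH$ such that either
\begin{itemize}
\item $T\subseteq F$ and $F\cap Y\ne\emptyset$, or
\item $|F\cap T|=t-1$ and $Y\subseteq F$.
\end{itemize}
If $(T,Y)$ is feasible and all $n_s>k_s$, this family is non-trivially $t$-intersecting. With $t_s=|T_s|$ and $y_s=|Y_s|$, its size is
\[
\prod_s\binom{n_s-t_s}{k_s-t_s}-\prod_s\binom{n_s-t_s-y_s}{k_s-t_s}
+\sum_h t_h\binom{n_h-t_h-y_h}{k_h-t_h-y_h+1}\prod_{s\ne h}\binom{n_s-t_s-y_s}{k_s-t_s-y_s}.
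\]
Call a feasible pair \emph{saturated} if $(T,Y+z)$ is infeasible for every $z\notin T\cup Y$ lying in a part that meets $Y$. For $t=1$, the saturated pairs give the Hilton--Milner type families of~\cite{KSV,WWZ}. Let $M^{\max}$ be the maximum of $|\HM(T,Y)|$ over feasible pairs that are saturated or have $|Y|=2$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $p,t,k_1,\dots,k_p\ge1$, and suppose that $n_s\ge Ctk_s$ for every $s$. Then every non-trivially $t$-intersecting family $\F\subseteq\cH$ satisfies
\[
|\F|\le M^{\max}.
\]
Equality holds exactly for the families $\HM(T,Y)$ that attain the maximum defining $M^{\max}$.
\end{thm}

The theorem is new for $t\ge2$; for $t=1$ the range in~\cite{WWZ} is better. We have not computed $C$, but the order $tk_s$ cannot be lowered, as the theorem is false for $C=1/4$. Indeed, let $t\ge24$ be divisible by $4$, take $p\ge t+4$ parts with $k_s=k$ and $n_s=tk/4$, and put $\theta=4/t$. Every $\HM(T,Y)$ has density at most $\theta^t+t\theta^{t+1}=5\theta^t$ in $\cH$. On the other hand, fix $t+4$ elements in distinct parts. The sets containing at least $t+2$ of them form a non-trivially $t$-intersecting family of density at least $\binom{t+4}2\theta^{t+2}(1-\theta)^2>5\theta^t$.

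The main difficulty is that shifting is only allowed inside a part, and this reveals little when there are many parts. In Section~\ref{sec:shift} we compare the uniform measure on $\cH$ with a product measure, for which all shifts are allowed. The comparison loses only a constant factor, whatever the number and sizes of the parts, and it yields a stability theorem. In Section~\ref{sec:main} we combine this with a counting argument to show that an extremal family contains all extensions of two different $(t+1)$-sets. From there we recover its exact structure.

If trivial families are allowed, a lossless comparison gives the optimal constant. Yao, Lv and Wang~\cite{YLW} proved that the largest $t$-intersecting families are $t$-stars when $n_s>2(t+1)pk_s^2$. Yao, Cao and Wang~\cite{YCW} improved this to $n_s\ge3ptk_s$, in a more general setting, and asked for the sharp condition.

\begin{thm}\label{thm:ekr}
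If $K\ge t$ and $n_s\ge(t+1)k_s$ for every $s$, then every $t$-intersecting family $\F\subseteq\cH$ satisfies
\[
|\F|\le\max_{t_1+\dots+t_p=t}\ \prod_s\binom{n_s-t_s}{k_s-t_s},
\]
where the maximum is over integers $0\le t_s\le k_s$.
\end{thm}

The factor $t+1$ is sharp for all $t$ and $k$. Take $p\ge t+2$ parts with $k_s=k$ and $n_s=n$, where $k<n<(t+1)k$, and put $\theta=k/n$. The sets containing at least $t+1$ of $t+2$ fixed elements from distinct parts have density $(t+2)\theta^{t+1}-(t+1)\theta^{t+2}>\theta^t$, while every $t$-star has density at most $\theta^t$. Theorem~\ref{thm:ekr} is proved in Section~\ref{sec:ekr}.

\section{Shifting and stability for multi-part families}\label{sec:shift}

Let $\mu$ be the uniform probability measure on $\cH$, and let $\bF$ be a random set with law $\mu$. Put $\theta=\max_sk_s/n_s$, and define the \emph{weight} of a set $E$ by $w(E)=\mu(\cH[E])$. For admissible $E$,
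\[
w(E)=\prod_s\prod_{j=1}^{|E_s|}r_{s,j},\qquad\text{where }r_{s,j}=\frac{k_s-j+1}{n_s-j+1}\quad(1\le j\le k_s).
\]
Arrange the $K$ numbers $r_{s,j}$ as $r_1\ge\dots\ge r_K$, and put $W_\ell=r_1\cdots r_\ell$. Since $r_{s,j}$ decreases with $j$, the largest weight of an $\ell$-set is $W_\ell$, and there are nested sets $Z_1\subset\dots\subset Z_K$ with $|Z_\ell|=\ell$ and $w(Z_\ell)=W_\ell$.

We write $\nu_q$ for the law of a random subset that contains each element of a given ground set independently with probability $q$. An \emph{up-set} is a family closed under taking supersets.

The \emph{shift} $S^{x,y}$ replaces $y$ by $x$ in each member of a family that contains $y$ but not $x$, unless the resulting set is already present. Shifts preserve the $t$-intersecting property and $\nu_q$, and they preserve $\mu$ if $x$ and $y$ are in the same part. Repeating shifts $S^{x,y}$ with $x<y$ leads to a family that they no longer change (see~\cite{Fra87}). Our first lemma is a variant of the projection lemma in~\cite{KSV}.

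\begin{lem}\label{lem:proj}
Let $T\subseteq X$ satisfy $n_s\ge2k_s+|T_s|$ for all $s$, and let $P$ consist of $T$ and the first $2k_s$ elements of each $X_s\setminus T$. Suppose that $\F\subseteq\cH$ is $t$-intersecting and is unchanged by every $S^{x,y}$ with $x<y$ in a common set $X_s\setminus T$. Then the up-set in $2^P$ generated by $\{F\cap P:F\in\F\}$ is $t$-intersecting.
\end{lem}

\begin{proof}
Let $F,G\in\F$, and suppose that $y\in(F_s\cap G_s)\setminus P$. Since $|F_s\cup G_s|<2k_s$, some $x\in P_s\setminus T$ is outside $F\cup G$. Then $F-y+x\in\F$, and its intersection with $G$ is $(F\cap G)-y$. Repeating this gives a member of $\F$ whose intersection with $G$ is $F\cap G\cap P$.
\end{proof}

From now until the end of Section~\ref{sec:main} we assume that $\theta\le1/(Ct)$, with $C$ sufficiently large. Constants in $O(\cdot)$ are absolute, and in particular do not depend on $C$. In the rest of this section we also assume $K\ge t+2$. Put $q_\ell=(1+3\theta)r_\ell$, so that $q_\ell\le2\theta$.

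\begin{lem}\label{lem:compare}
Let $P\subseteq X$ satisfy $|P_s|\le2k_s$ for all $s$, and let $\U\subseteq2^P$ be an up-set. For $1\le\ell\le t+2$,
\[
\Pr(\bF\cap P\in\U)\le2W_\ell\,q_\ell^{-\ell}\,\nu_{q_\ell}(\U).
\]
\end{lem}

\begin{proof}
Write $q=q_\ell$ and $\lambda_s=\prod_{j=1}^{k_s}\max\{1,r_{s,j}/r_\ell\}$. Expose the elements of $P_s$ one at a time. When $j-1$ elements of $\bF$ have been found, the next element lies in $\bF$ with probability at most $(k_s-j+1)/(n_s-2k_s)\le(1+3\theta)r_{s,j}$. So for $a\le k_s$,
\[
\Pr(|\bF\cap P_s|\ge a)\le\Pr(\xi_1+\dots+\xi_a\le|P_s|),
\]
where the $\xi_j$ are independent geometric waiting times with success probabilities $(1+3\theta)r_{s,j}$.

For integers $u\ge0$, the function $z\mapsto1-(1-z)^u$ is nondecreasing and concave on $[0,1]$, and vanishes at $0$. Hence changing the success probability of $\xi_j$ to $q$ decreases each $\Pr(\xi_j\le u)$ by a factor of at most $\max\{1,r_{s,j}/r_\ell\}$. Making these changes one at a time, we obtain for all $a\ge0$ that
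\[
\Pr(|\bF\cap P_s|\ge a)\le\lambda_s\Pr\bigl(\mathrm{Bin}(|P_s|,q)\ge a\bigr).
\]

The density of an up-set $\mathcal V\subseteq2^{P_s}$ among the $a$-subsets of $P_s$ is nondecreasing in $a$. Summation by parts therefore gives $\Pr(\bF\cap P_s\in\mathcal V)\le\lambda_s\nu_q(\mathcal V)$. Apply this to the sections of $\U$, one part at a time. The total factor is $\prod_s\lambda_s=W_\ell r_\ell^{-\ell}=(1+3\theta)^\ell W_\ell q^{-\ell}\le2W_\ell q^{-\ell}$.
\end{proof}

The next three lemmas follow a strategy of Ellis, Keller and Lifshitz~\cite{EKL1,EKL2}: show that a family fairly close to a star is very close to it, and use this to undo shifts one at a time. Lemma~\ref{lem:compare} lets us do so uniformly in all parameters. For a $t$-intersecting family $\U\subseteq2^P$ and a $t$-set $T\subseteq P$, define subfamilies of $2^{P\setminus T}$ by
\[
\Uin=\{U\setminus T:U\in\U,\ T\subseteq U\},\qquad
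\Uout=\{U\setminus T:U\in\U,\ T\not\subseteq U\}.
\]
Every member of $\Uin$ meets every member of $\Uout$. If $\U$ is an up-set then so are both of these.

\begin{lem}\label{lem:cross}
If $0<q,\rho\le2\theta$ and $\nu_\rho(\Uin)\ge1-\eps\ge10^{-4}$, then $\nu_q(\Uout)\le\eps q^{t+2}$.
\end{lem}

\begin{proof}
Let $L=\lfloor\ln(1/q)/(4\theta)\rfloor$, so that $(1-\rho)^L\ge q$. Take independent sets $A_1,\dots,A_L$ with law $\nu_\rho$. By thinning the complement of their union we get a set $B$ with law $\nu_q$ that is disjoint from all of them. If $B\in\Uout$ then no $A_i$ is in $\Uin$. Hence
\[
\nu_q(\Uout)\le\eps^L\le\eps\exp\bigl(-10^{-4}(L-1)\bigr)\le\eps q^{10^{-4}/(8\theta)}\le\eps q^{t+2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:boot}
Let $\F\subseteq\cH$ be $t$-intersecting, and let $T$ be an admissible $t$-set. If $\mu(\F[T])=(1-\eps)w(T)$ with $1-\eps\ge10^{-4}$, then $\mu(\F\setminus\F[T])\le2\eps W_{t+2}$.
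\end{lem}

\begin{proof}
Shifts inside the sets $X_s\setminus T$ change neither $\mu(\F)$ nor $\mu(\F[T])$, so we may assume that Lemma~\ref{lem:proj} applies. Let $\U\subseteq2^P$ be the up-set it provides. Condition on $T\subseteq\bF$ and expose $P\setminus T$ one element at a time. Each element appears with probability at most $k_s/(n_s-3k_s)\le2\theta$, so $\nu_{2\theta}(\Uin)\ge1-\eps$. Lemma~\ref{lem:cross} gives $\nu_{q}(\Uout)\le\eps q^{t+2}$ for $q=q_{t+2}$. Now apply Lemma~\ref{lem:compare} to $\Uout$, with $\ell=t+2$.
\end{proof}

\begin{lem}\label{lem:stab}
If $\F\subseteq\cH$ is $t$-intersecting and $\mu(\F)\ge W_t/200$, then $\mu(\F[T])\ge\mu(\F)/2$ for some $t$-set $T$.
\end{lem}

\begin{proof}
Call a family \emph{concentrated} if its members containing some fixed $t$-set carry at least half of its measure. Suppose that $S^{x,y}(\G)$ is concentrated at $T$, and that the measure is invariant under swapping $x$ and $y$. Then at least a quarter of the measure of $\G$ lies in $\G[T]$ or in $\G[T']$, where $T'$ is the image of $T$ under the swap. We will use this observation twice.

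We first show that, for $q=q_t$, every $t$-intersecting $\U\subseteq2^{[N]}$ with $\nu_q(\U)\ge q^t/400$ is concentrated. Suppose that $\U$ is unchanged by all $S^{x,y}$ with $x<y$. By a lemma of Frankl~\cite{Fra78a,Fra87}, every $U\in\U$ then satisfies $|U\cap[t+2j]|\ge t+j$ for some $j\ge0$. So the members not containing $[t]$ have measure at most
\[
\sum_{j\ge1}\binom{t+2j}{j}q^{t+j}\le q^t\sum_{j\ge1}(3etq)^j\le q^t/800,
\]
and $\U$ is concentrated. Next suppose that some shift of $\U$ is concentrated. By the observation, there is a $t$-set $T$ with $\nu_q(\Uin)\ge1/1600$. By Lemma~\ref{lem:cross}, the members not containing $T$ have measure at most $\nu_q(\Uout)\le q^{t+2}\le q^t/800$, so again $\U$ is concentrated. The assertion follows by induction backwards along a sequence of shifts.

Now suppose that $\F$ is unchanged by all $S^{x,y}$ with $x<y$ in a common part. Let $\U$ be the up-set given by Lemma~\ref{lem:proj} with the empty set in place of $T$. Lemma~\ref{lem:compare} with $\ell=t$ gives $\nu_{q}(\U)\ge q^t/400$. So $\U$ is concentrated at some $T$, and $\nu_{q}(\Uin)\ge1/800$. Lemma~\ref{lem:cross} gives $\nu_{q_{t+2}}(\Uout)\le q_{t+2}^{t+2}$. By Lemma~\ref{lem:compare}, $\mu(\F\setminus\F[T])\le2W_{t+2}\le W_t/400$, so $\F$ is concentrated.

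Finally, suppose that some shift of $\F$ inside a part is concentrated. By the observation, some $t$-set $T$ has $\mu(\F[T])\ge W_t/800\ge w(T)/800$. Lemma~\ref{lem:boot} gives $\mu(\F\setminus\F[T])\le2W_{t+2}$, so $\F$ is concentrated. A second backward induction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\F\subseteq\cH$ be a non-trivially $t$-intersecting family of maximum size; in particular $K\ge t+1$. We must show that $\F=\HM(T,Y)$ for a feasible pair that is saturated or has $|Y|=2$. Define a \emph{cover} to be an admissible $(t+1)$-set $S$ with $|S\cap F|\ge t$ for all $F\in\F$. By maximality, $\cH[S]\subseteq\F$ for every cover $S$. We will distinguish two cases according to the number of covers. Both use the following construction.

Fix an admissible $t$-set $T$ and write $t_s=|T_s|$. Call part $s$ \emph{free} if $t_s<k_s$. Let $Y$ be the set of $y$ for which $T+y$ is a cover. Every member of $\F\setminus\F[T]$ contains $Y$, and has exactly $t-1$ elements in $T$ if $Y\ne\emptyset$.

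Choose $G\in\F\setminus\F[T]$, say with $|G\cap T|=t-j$. Exchange $j-1$ elements of $G\setminus T$ for elements of $T\setminus G$ in the same parts. This gives a set $G^*\in\cH$ with $|G^*\cap T|=t-1$ and $Y\subseteq G^*$. Let $Q$ consist of the elements of $G^*\setminus(T\cup Y)$ that lie in free parts. A member of $\F[T]$ contains at least $j$ elements of $G\setminus T$, all in free parts, so
\begin{equation}\label{eq:meets}
\text{every member of $\F[T]$ meets $Y\cup Q$.}
\end{equation}
If $|Y\cup Q|\ge2$ then $(T,Y\cup Q)$ is feasible. Put
\[
\cH'=\{F\in\cH[T]:F\cap Y=\emptyset\},\qquad\sigma(R)=\sum_s|R_s|\frac{k_s-t_s}{n_s}\quad(R\subseteq X),
\]
and note that $\cH[T]\setminus\F=\cH'\setminus\F$.

\begin{lem}\label{lem:gap}
If $|Y\cup Q|\ge2$, then
$\mu(\F\setminus\F[T])\ge10^{-3}\min\{1,\sigma(Q)\}\,\mu(\cH[T]\setminus\F)$.
\end{lem}

\begin{proof}
In this proof, probabilities refer to a uniformly random $F\in\cH'$. Let $\eps'=\Pr(F\notin\F)$ and $\eps_0=\Pr(F\cap Q=\emptyset)$, and write $m=\min\{1,\sigma(Q)\}$. Comparing $\F$ with $\HM(T,Y\cup Q)$ gives
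\[
\mu(\F\setminus\F[T])\ge(\eps'-\eps_0)\mu(\cH').
\]
So it suffices to prove that $\eps'\ge(1+e^{-6}m)\eps_0$. By \eqref{eq:meets}, sets avoiding $Q$ are not in $\F$. We will find further sets outside $\F$ that meet $Q$.

Suppose that we condition on $F$ avoiding a set with at most $2k_s$ elements in each part $s$. Then any other element $z\notin T\cup Y$ lies in $F$ with probability between $\sigma(\{z\})$ and $2\sigma(\{z\})$. Consequently, for disjoint admissible sets $R,R'$ outside $T\cup Y$,
\begin{equation}\label{eq:avoid}
e^{-3\sigma(R)}\le\Pr(F\cap R=\emptyset\mid F\cap R'=\emptyset)\le e^{-\sigma(R)}.
\end{equation}

For $z\in Q$, the admissible set $T+z$ is not a cover, so some $G^z\in\F$ has $|G^z\cap(T+z)|<t$. Let $R^z=G^z\setminus(T\cup Y\cup\{z\})$. No $F\in\cH'$ avoiding $R^z$ belongs to $\F$. Since $Y\subseteq G^z$, in each free part we have $|R^z_s|\le k_s-|Y_s|\le|Q_s|+t_s$. It follows that
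\[
\Pr(F\cap R^z=\emptyset)\ge(1-2\theta)^t\eps_0\ge\eps_0/2,
\qquad
\sigma(R^z\setminus Q)\le\sigma(Q\setminus R^z)+t\theta .
\]

If $\sigma(Q\setminus R^z)\ge1$ for some $z$, then by \eqref{eq:avoid} the set $F$ avoids $R^z$ and meets $Q$ with probability at least $(1-e^{-1})\eps_0/2$, which is enough. Otherwise $\sigma(R^z\setminus Q)\le2$ for all $z\in Q$, and
\[
\Pr\bigl(F\cap(Q\cup R^z)=\{z\}\bigr)\ge\sigma(\{z\})\Pr\bigl(F\cap(Q\cup R^z)=\emptyset\bigr)\ge\sigma(\{z\})e^{-6}\eps_0 .
\]
The events on the left are disjoint for different $z$, and each implies that $F$ meets $Q$ and is not in $\F$. Summing over $z\in Q$ finishes the proof.
\end{proof}

\subsection{Case 1: $\F$ has at most one cover}

We show that this case cannot occur. If $K=t+1$ then every member of $\F$ is a cover, so here $K\ge t+2$. Put $\Gamma=t^2W_{t+2}>0$.

The sets with at least $t+1$ elements in $Z_{t+2}$ form a non-trivially $t$-intersecting family. Each $(t+1)$-subset of $Z_{t+2}$ has weight at least $W_{t+2}/\theta$, and one of them is $Z_{t+1}$. Hence
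\[
\mu(\F)\ge W_{t+1}+(t+1)(\theta^{-1}-1)W_{t+2}\ge W_{t+1}+C\Gamma/2 .
\]
For a contradiction, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\mu(\F)\le W_{t+1}+O(\Gamma).
\end{equation}

\begin{claim}\label{cl:star}
Let $T$ be an admissible $t$-set with $\mu(\F[T])=(1-\eps)w(T)$. If $\mu(\F\setminus\F[T])=O(\eps\Gamma)$, then \eqref{eq:goal} holds.
\end{claim}

\begin{proof}
Define $Y$ and $Q$ as above, so that $|Y|\le1$. By \eqref{eq:meets} we have $\eps>0$, and if $|Y\cup Q|\le1$ then $\mu(\F[T])\le W_{t+1}$, as required. Otherwise Lemma~\ref{lem:gap} gives $\min\{1,\sigma(Q)\}\,\eps w(T)=O(\eps\Gamma)$. Using \eqref{eq:meets} again,
\[
\mu(\F[T])\le W_{t+1}+2\min\{1,\sigma(Q)\}\,w(T)=W_{t+1}+O(\Gamma).\qedhere
\]
\end{proof}

Let $\Sigma=\sum_sk_s^2/n_s$, and suppose first that $\Sigma>1/100$. Let $t_s=|Z_t\cap X_s|$. Given that $Z_t\subseteq\bF$, the probability that $\bF$ avoids $Z_K\setminus Z_t$ is at most
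\[
\exp\Bigl(-\sum_s(k_s-t_s)^2/n_s\Bigr)\le\exp(-\Sigma+2t\theta)\le1-1/200 .
\]
So $\mu(\F)\ge\mu(\HM(Z_t,Z_K\setminus Z_t))\ge W_t/200$. Lemmas~\ref{lem:stab} and~\ref{lem:boot} now provide a set $T$ to which Claim~\ref{cl:star} applies.

It remains to treat $\Sigma\le1/100$. For any set $E$ and any admissible set $B$,
\begin{equation}\label{eq:ext}
\sum_{z\in B\setminus E}w(E+z)\le\min\{|B|\theta,\Sigma\}\,w(E).
\end{equation}
In particular,
\begin{equation}\label{eq:noncover}
\mu(\F[E])\le w(E)/100\quad\text{if $|E\cap G|<t$ for some $G\in\F$,}
\end{equation}
because every member of $\F[E]$ then meets $G\setminus E$. The next claim is a weighted form of the peeling argument of Kupavskii and Zakharov~\cite{KZ}, which has its roots in Frankl's bases~\cite{Fra78b}.

\begin{claim}\label{cl:peel}
There is a $t$-intersecting family $\cS$ of admissible sets of size at most $t+1$ such that the members of $\F$ containing no set of $\cS$ have total measure $O(\Gamma)$.
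\end{claim}

\begin{proof}
Start with $\cS=\F$, and perform one round for each $j=K-t,\dots,2$, in this order. At the start of round $j$ all sets have size at most $t+j$. As long as some set of $\cS$ can be replaced by a proper subset without destroying the $t$-intersecting property, make such a replacement. Then delete all sets of size $t+j$. Every member of $\F$ contains a surviving set or a deleted set, so it suffices to bound the total weight of the deleted sets.

Consider round $j$ just before the deletion. Let $E$ be a proper subset of a set in $\cS$, with $|E|\ge t$. Then some $B\in\cS$ has $|B\cap E|<t$. Remove from $B$ a $(t-1)$-subset containing $B\cap E$, and call the remainder $N(E)$. This is an admissible set of size at most $j+1$, it is disjoint from $E$, and it meets every set of $\cS$.

Fix $A\in\cS$. Each deleted set can be built by starting from a $t$-subset of $A$ and, $j$ times, adding to the current set $E$ an element of $N(E)$. After two steps there are at most $\binom{t+j}{j}(j+1)^2$ possibilities, each of weight at most $W_{t+2}$. Applying \eqref{eq:ext} to the remaining steps, the weight deleted in round $j$ is at most
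\[
\binom{t+j}{j}(j+1)^2\min\{(j+1)\theta,\Sigma\}^{j-2}\,W_{t+2}.
\]
For $j\le t$ we have $\binom{t+j}j(j+1)^j\le e(2et)^j$, so the coefficient of $W_{t+2}$ is at most $e(2et)^2(2et\theta)^{j-2}$. For $j>t$ it is at most $4^j(j+1)^2100^{2-j}$. The sum over $j\ge2$ is $O(t^2)$.
\end{proof}

If all sets of $\cS$ contain a common admissible $t$-set $T$, then $\mu(\F\setminus\F[T])=O(\Gamma)$. Since $\F$ is non-trivial, \eqref{eq:noncover} gives $\mu(\F[T])\le w(T)/100$, so Claim~\ref{cl:star} applies.

Otherwise $\cS$ is a non-trivially $t$-intersecting family of $(t+1)$-sets, so all its sets lie in one $(t+2)$-set $Z$. Let $S_0\in\cS$ have the largest weight, and let $\beta$ be the total weight of the other sets of $\cS$. The family $\bigcup_{S\in\cS}\cH[S]$ is non-trivially $t$-intersecting, and $w(Z)\le\theta w(S)$ for each $S\in\cS$. Hence
\[
\mu(\F)\ge w(S_0)+(1-\theta)\beta .
\]
On the other hand, at most one set of $\cS$ is a cover, so \eqref{eq:noncover} gives
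\[
\mu(\F)\le w(S_0)+\beta/100+O(\Gamma).
\]
Together these imply $\beta=O(\Gamma)$, and \eqref{eq:goal} follows.

\subsection{Case 2: $\F$ has at least two covers}

We need the following instance of the standard eigenvalue bound for bipartite graphs.

\begin{lem}\label{lem:spectral}
Suppose that $N_s>u_s+v_s$ for all $s$. Let $\mathcal A\subseteq\prod_s\binom{[N_s]}{u_s}$ and $\B\subseteq\prod_s\binom{[N_s]}{v_s}$ have densities $a$ and $d$. If every member of $\mathcal A$ meets every member of $\B$, then
\[
ad\le\rho\,(1-a)(1-d),\qquad\text{where }\rho=\max_s\frac{u_sv_s}{(N_s-u_s)(N_s-v_s)} .
\]
\end{lem}

\begin{proof}
The Johnson graph on $\binom{[N]}{\ell}$ has second eigenvalue $\ell(N-\ell)-N$. Hence the Markov operator that adds a random element to an $\ell$-set has squared norm $\frac{\ell(N-\ell-1)}{(\ell+1)(N-\ell)}$ on functions of mean zero. To pass from a $u$-set to a random disjoint $v$-set, add elements until the size is $N-v$ and take the complement. Multiplying over $u\le\ell<N-v$ shows that this operator has squared norm at most $uv/((N-u)(N-v))$ on functions of mean zero. The tensor product over all parts therefore has squared norm at most $\rho$ on such functions. For a uniformly random disjoint pair $(A,B)$ we get
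\[
0=\Pr(A\in\mathcal A,\ B\in\B)\ge ad-\sqrt{\rho\, a(1-a)d(1-d)}.\qedhere
\]
\end{proof}

Let $S_1,S_2$ be distinct covers. Some member of $\cH[S_1]\subseteq\F$ avoids $S_2\setminus S_1$, so $T=S_1\cap S_2$ has size $t$. Define $Y$ and $\cH'$ for this $T$. Then $|Y|\ge2$, and every member of $\F\setminus\F[T]$ lies in one of the families
\[
\cH_x=\{F\in\cH:F\cap T=T-x,\ Y\subseteq F\}\qquad(x\in T).
\]
In particular $(T,Y)$ is feasible, and $\F\subseteq\HM(T,Y)\cup\cH'$.

\begin{claim}
$\F=\HM(T,Y)$.
\end{claim}

\begin{proof}
Let $a$ be the density of $\F$ in $\cH'$. By maximality it suffices to show that $a=0$, so suppose $a>0$. Put $\alpha=\mu(\cH')$ and $\beta=\sum_x\mu(\cH_x)$. Among the nonempty $\cH_x$, choose one in which $\F$ has the largest density $d$; then $d>0$. Define $Q$ using some $G\in\F\cap\cH_x$, and let $m=\min\{1,\sigma(Q)\}$.

We have $\mu(\F\setminus\F[T])\le\beta d$. Comparing $\F$ with $\HM(T,Y)$ gives $\beta(1-d)\le\alpha a$, and Lemma~\ref{lem:gap} gives $10^{-3}m\,\alpha(1-a)\le\beta d$. Multiplying,
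\begin{equation}\label{eq:prod}
m(1-a)(1-d)\le10^3ad .
\end{equation}

After removing the elements of $T\cup Y$, the families $\F\cap\cH'$ and $\F\cap\cH_x$ satisfy the hypothesis of Lemma~\ref{lem:spectral}, with
\[
N_s=n_s-t_s-|Y_s|,\qquad u_s=k_s-t_s,\qquad v_s=|G_s\setminus(T\cup Y)|.
\]
Here $u_sv_s/n_s=\sigma(Q_s)\le\sigma(Q)$ and $u_s,v_s\le k_s$, so $\rho\le2\max_su_sv_s/n_s^2\le2\theta m$. With \eqref{eq:prod}, the lemma gives $ad\le2000\,\theta\,ad$, which is impossible.
\end{proof}

Finally, suppose that $|Y|\ge3$ and that $(T,Y)$ is not saturated. Then there are $y\in Y$ and $z\notin T\cup Y$ in the same part such that $(T,Y+z)$ is feasible. The pair $(T,Y-y)$ is feasible too. Let
\[
\alpha_1=\Pr(T\subseteq\bF,\ \bF\cap Y=\{y\})>0,\qquad
\beta_1=\Pr(|\bF\cap T|=t-1,\ \bF\cap Y=Y-y).
\]
Passing from $Y$ to $Y-y$ loses measure $\alpha_1$ and gains measure $\beta_1$, so $\beta_1\le\alpha_1$.

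Now pass from $Y$ to $Y+z$. By the symmetry between $y$ and $z$, the gain is the measure of the sets counted by $\alpha_1$ that omit $z$, and the loss is the measure of the sets counted by $\beta_1$ that contain $z$. Given $\bF\cap(T\cup Y)$, the element $z$ lies in $\bF$ with probability at most $2\theta$. So the net gain is at least $(1-2\theta)\alpha_1-2\theta\beta_1>0$, contradicting the maximality of $\F$. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:ekr}}\label{sec:ekr}

We must show that $\mu(\F)\le W_t$. The case $t=1$ is Frankl's theorem~\cite{Fra96}, so assume $t\ge2$. For a nonnegative measure $\pi$ on the subsets of a finite set, let $M(\pi)$ be the largest measure of a $t$-intersecting family. We use the biased Erd\H os--Ko--Rado theorem (see~\cite{Fil,Fri}): on any finite ground set, $M(\nu_q)\le q^t$ whenever $q\le1/(t+1)$.

Take $q=r_t\le1/(t+1)$. Fix a part $s$, and write $n=n_s$ and $k=k_s$. Put $\rho_j=r_{s,j}$ for $j\le k$, and $\rho_j=0$ for $j>k$. Let $u$ be the number of $j$ with $\rho_j>q$, so that $u\le\min\{k,t-1\}$, and let $\lambda_s=\rho_1\cdots\rho_u/q^u$. Write $\pi_m$ for the law of $\bF_s\cap[m]$.

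\begin{lem}\label{lem:replace}
For every nonnegative measure $\kappa$ on the subsets of a finite set $V$ disjoint from $X_s$, we have $M(\pi_{2k}\otimes\kappa)\le\lambda_sM(\nu_q\otimes\kappa)$, where $\nu_q$ is taken on $[2k]$.
\end{lem}

The lemma implies the theorem. Indeed, we may shift $\F$ inside the parts and apply Lemma~\ref{lem:proj} with $T=\emptyset$. Using Lemma~\ref{lem:replace} on each part in turn, we get $\mu(\F)\le q^t\prod_s\lambda_s=W_t$.

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
We make the elements $2k,2k-1,\dots$ independent of the others, one at a time. Let $\max\{2,u+1\}\le m\le2k$. Given that $|\bF_s\cap[m-1]|=a$, the element $m$ lies in $\bF_s$ with probability $h(a)=(k-a)/(n-m+1)$. Put
\[
\omega=\rho_m/q\in[0,1],\qquad g(a)=\omega q+(1-\omega)\frac{m-1-a}{m-1}.
\]
Suppose that a measure $\pi^*$ on $2^{[m-1]}$ satisfies
\begin{equation}\label{eq:dom}
\pi_{m-1}(E)\le\pi^*(E)\quad\text{and}\quad\pi_{m-1}(E)h(|E|)\le\pi^*(E)g(|E|)\qquad\text{for all }E\subseteq[m-1].
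\end{equation}
We claim that then
\begin{equation}\label{eq:step}
M(\pi_m\otimes\kappa)\le M(\pi^*\otimes\nu_q\otimes\kappa),
\end{equation}
where $\nu_q$ is taken on $\{m\}$.

Among the families attaining $M(\pi_m\otimes\kappa)$, take one with the most members, and shift it inside $[m]$ until it no longer changes. The result $\U$ is an up-set, since its upward closure also attains the maximum. Define subfamilies of $2^{[m-1]\cup V}$ by
\[
\U_0=\{E:E\in\U\},\qquad\B=\{E:E\notin\U,\ E+m\in\U\},\qquad\B^i=\{E\in\B:i\notin E\}\quad(i\in[m-1]).
\]
As in the generating set method of Ahlswede and Khachatrian~\cite{AK97}, the family $\U_0\cup\B^i$ is $t$-intersecting. Indeed, let $E\in\B^i$. If $E'\in\U_0$ then $E\cap E'=(E+m)\cap E'$. If $E'\in\B^i$ then $E\cap E'=(E+i)\cap(E'+m)$, and $E+i\in\U$ by shiftedness. So the family $\U^i$ of all $E\subseteq[m]\cup V$ with $E\setminus\{m\}\in\U_0\cup\B^i$ is $t$-intersecting as well.

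Choose $\U$ with probability $\omega$, and otherwise choose $\U^i$ for a uniformly random $i\in[m-1]$. The expected $(\pi^*\otimes\nu_q\otimes\kappa)$-measure of the chosen family is
\[
(\pi^*\otimes\kappa)(\U_0)+\sum_{E\in\B}(\pi^*\otimes\kappa)(E)\,g(|E\cap[m-1]|).
\]
The same expression with $\pi_{m-1}$ and $h$ in place of $\pi^*$ and $g$ equals $(\pi_m\otimes\kappa)(\U)$. So \eqref{eq:dom} implies \eqref{eq:step}.

\medskip
\emph{The elements $m\ge u+2$.} Take $\pi^*=\pi_{m-1}$. We need $h(a)\le g(a)$ for $0\le a\le\min\{k,m-1\}$, and by linearity it is enough to check the endpoints. If $m>k$, then $g(0)=1\ge h(0)$ because $n\ge3k$, and $g(k)\ge0=h(k)$. If $m\le k$, then $g(m-1)=\rho_m=h(m-1)$, while $g(0)\ge h(0)$ is equivalent to
\[
(k-m+1)\frac{1-q}{q}\le n-k-m+1 .
\]
Since $q\ge\rho_{u+1}$, we have $(1-q)/q\le(n-k)/(k-u)$. It therefore suffices that
\[
(m-1)(k-u)\le(m-1-u)(n-k).
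\]
This holds because $m-1\le(u+1)(m-1-u)$ and $(u+1)(k-u)\le tk\le n-k$.

Apply \eqref{eq:step} for $m=2k,\dots,u+2$, each time absorbing the new independent element into $\kappa$. It remains to prove that $M(\pi_{u+1}\otimes\kappa)\le\lambda_sM(\nu_q\otimes\kappa)$ for every $\kappa$, where $\nu_q$ is taken on $[u+1]$.

\medskip
\emph{The element $m=u+1$.} If $u=0$ then $\pi_1=\nu_{\rho_1}$ with $\rho_1\le q$, and the inequality holds because the maximum is attained by an up-set. If $u\ge1$, take $\pi^*=\lambda_s\nu_q$ on $2^{[u]}$. For $E\subseteq[u]$ of size $a$, we have $\pi_u(E)=\binom{n-u}{k-a}/\binom nk$. Put $R(a)=\pi_u(E)/\pi^*(E)$ and $f(a)=R(a)h(a)$. We must check that $R\le1$ and $f\le g$.

We have $R(u)=1$, and for $1\le a\le u$,
\[
\frac{R(a-1)}{R(a)}=\frac q{1-q}\Bigl(\frac{n-u+1}{k-a+1}-1\Bigr)\le\frac q{1-q}\Bigl(\frac1{\rho_u}-1\Bigr)\le1 .
\]
So $R\le1$. Next, $f(u)=\rho_{u+1}=g(u)$. Since $uq\le1-q$,
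\[
f(u-1)=\frac{q(1-\rho_{u+1})}{1-q}=\rho_{u+1}+\frac{q-\rho_{u+1}}{1-q}\le\rho_{u+1}+\frac{q-\rho_{u+1}}{uq}=g(u-1).
\]
Finally, for $1\le a\le u-1$,
\[
\frac{f(a-1)}{f(a)}=\frac q{1-q}\Bigl(\frac{n-u}{k-a}-1\Bigr)\le\frac q{1-q}\Bigl(\frac1{\rho_u}-1\Bigr)\le1 .
\]
Thus $f(a)\le f(u-1)\le g(u-1)\le g(a)$ for all $a\le u-1$. This verifies \eqref{eq:dom}, and \eqref{eq:step} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines, up to a constant factor, how large $n_s/k_s$ must be for the families $\HM(T,Y)$ to be extremal regardless of the other parameters. The best constant remains open for $t\ge2$. In view of Theorem~\ref{thm:ekr} and the case $t=1$ in~\cite{WWZ}, it is natural to ask whether $n_s>(t+1)k_s$ is enough for the bound $|\F|\le M^{\max}$. Lemma~\ref{lem:replace} does not seem to give this, since its proof can turn a non-trivial family into a trivial one.

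Theorem~\ref{thm:ekr} does not describe the extremal families. When $n_s=(t+1)k_s$ for all $s$ and $p\ge t+2$, the example following its statement is as large as the largest $t$-star, so stars are not always the only ones. Below this threshold, the multi-part complete intersection problem posed in~\cite{KSV} is still open.

\begin{thebibliography}{99}
\small
\bibitem{AK96} R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, \emph{J. Combin. Theory Ser. A} 76 (1996), 121--138.
\bibitem{AK97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, \emph{European J. Combin.} 18 (1997), 125--136.
\bibitem{EKL1} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H os--Ko--Rado type theorems, via isoperimetry, arXiv:1604.02160.
\bibitem{EKL2} D. Ellis, N. Keller and N. Lifshitz, Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H os and S\'os, arXiv:1604.06135.
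\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{Fil} Y. Filmus, Ahlswede--Khachatrian theorems: weighted, infinite, and Hamming, arXiv:1610.00756.
\bibitem{Fra78a} P. Frankl, The Erd\H os--Ko--Rado theorem is true for $n=ckt$, in \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978, 365--375.
\bibitem{Fra78b} P. Frankl, On intersecting families of finite sets, \emph{J. Combin. Theory Ser. A} 24 (1978), 146--161.
\bibitem{Fra87} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge University Press, 81--110.
\bibitem{Fra96} P. Frankl, An Erd\H os--Ko--Rado theorem for direct products, \emph{European J. Combin.} 17 (1996), 727--730.
\bibitem{Fri} E. Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008), 503--528.
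\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967), 369--384.
\bibitem{HH} J. Hou and C. Hu, Non-trivial intersection problems for multi-partite hypergraphs, arXiv:2606.06208.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.
\bibitem{KSV} M. Kwan, B. Sudakov and P. Vieira, Non-trivially intersecting multi-part families, \emph{J. Combin. Theory Ser. A} 156 (2018), 44--60.
\bibitem{WWZ} J. Wang, B. Wu and H. Zhang, Non-trivial intersecting families for direct products, arXiv:2610.29044.
\bibitem{Wil} R. M. Wilson, The exact bound in the Erd\H os--Ko--Rado theorem, \emph{Combinatorica} 4 (1984), 247--257.
\bibitem{YCW} T. Yao, M. Cao and K. Wang, On Erd\H os--Ko--Rado and Hilton--Milner theorems for direct products, arXiv:2608.02272.
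\bibitem{YLW} T. Yao, B. Lv and K. Wang, Extremal $t$-intersecting families for direct products, arXiv:2003.13877.
\end{thebibliography}

\end{document}
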